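\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Sn}{\mathfrak{S}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Bin}{Bin}

\title{A resolution of the peak set equidistribution conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A peak of a permutation is a position whose entry exceeds both of its neighbors. In 2013 Billey, Burdzy, and Sagan conjectured that among the peak sets of a given size, the ones occurring most often in $\Sn_n$ are spaced as evenly as possible, and they proposed a list of these sets. We prove their conjecture on even spacing and find the most frequent peak sets for every $n$ and every number of peaks. Each of them is on the proposed list, but that list is too long in general, starting at $n=18$. The proof rests on two comparison rules that hold for arbitrary peak sets. One uses continued fractions to decide exactly when reversing a block of gaps between peaks raises, preserves, or lowers the number of permutations. The other shows that the largest and smallest counts for a multiset of gaps are strictly monotone in dominance order. We also find the least frequent peak sets, and we confirm the prediction that peaks repel one another by trapping their positions between two binomial distributions.
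\end{abstract}

\section{Introduction}
Write $\Sn_n$ for the set of permutations $\pi=\pi_1\pi_2\cdots\pi_n$ of $[n]=\{1,\ldots,n\}$. An index $i$ with $1<i<n$ is a \emph{peak} of $\pi$ when $\pi_{i-1}<\pi_i>\pi_{i+1}$, and $\PP_S(n)$ is the set of $\pi\in\Sn_n$ whose set of peaks is $S$. For $S=\{i_1<\cdots<i_s\}\subseteq[n]$, the \emph{gaps} of $S$ are the parts of the composition
\[\kappa(S)=(i_1,\ i_2-i_1,\ \ldots,\ i_s-i_{s-1},\ n+1-i_s)\]
of $n+1$. The set $\PP_S(n)$ is nonempty exactly when all gaps are at least $2$, and then $S$ is called \emph{admissible}. A \emph{gap sequence} is a finite, possibly empty, sequence of integers that are at least $2$. Juxtaposition denotes concatenation, $\alpha^*$ is the reverse of $\alpha$, and $a^m$ inside a sequence stands for $m$ copies of $a$. We put $P(\kappa(S))=|\PP_S(n)|$. Reading permutations backwards gives $P(\kappa^*)=P(\kappa)$.

Billey, Burdzy, and Sagan \cite{BBS13} studied these numbers in connection with a random model of mass redistribution \cite{BBPS15}. They proved that $|\PP_S(n)|=p_S(n)2^{n-|S|-1}$ for a polynomial $p_S$, the \emph{peak polynomial}, and they made two conjectures. The first, on the positivity of the coefficients of $p_S$ in a binomial basis, was proved by Diaz-Lopez, Harris, Insko, and Omar \cite{DHIO17}. The second expresses their expectation that peaks repel each other. Fix $n$ and $s$, let $k=s+1$ be the number of gaps, and write
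\begin{equation}\label{eq:qr}
n+1=qk+r,\qquad 0\le r<k.
\end{equation}
The \emph{equidistribution conjecture} \cite[Section 6]{BBS13} makes the following assertions about the sets $S$ of size $s$ that maximize $|\PP_S(n)|$.
\begin{enumerate}[(a)]
\item Any two gaps of $S$ differ by at most one.
\item The maximizers are exactly the sets with $\kappa(S)=((q+1)^{m_1},q^{k-r},(q+1)^{m_3})$, where $m_1+m_3=r$ and as many of $m_1,m_3$ are positive as possible.
\end{enumerate}

\begin{example}
Table \ref{tab} lists the admissible sets with $n=8$ and $s=2$, up to reversal. The count grows as the gaps become more even, and it also depends on their order.
\begin{table}[h]
\centering
\begin{tabular}{|c|cccccc|}\hline
$S$&$\{2,7\}$&$\{2,4\}$&$\{2,6\}$&$\{2,5\}$&$\{3,5\}$&$\{3,6\}$\\
$\kappa(S)$&$(2,5,2)$&$(2,2,5)$&$(2,4,3)$&$(2,3,4)$&$(3,2,4)$&$(3,3,3)$\\ \hline
$p_S(8)$&28&44&72&84&100&140\\ \hline
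\end{tabular}
\caption{Values of $p_S(8)=|\PP_S(8)|/2^5$ for Sets with Two Peaks}\label{tab}
\end{table}
\end{example}

Billey, Burdzy, and Sagan proved the conjecture for $s=1$ and checked it for $n\le13$. A final clause of their conjecture describes the maximizers when $s$ is allowed to vary, and this clause was proved by Kasraoui \cite{Kas12}. Those maximizers have nearly all gaps equal to $3$, and at such a gap the count factors (see also \cite{BFT16}). To our knowledge, assertions (a) and (b) have remained open for $s\ge2$.

Our main result settles the problem for all $n$ and $s$.

\begin{theorem}\label{thm:main}
Let $s\ge1$ and $n\ge2s+1$, and define $k,q,r$ by Equation \eqref{eq:qr}. A set $S\subseteq[n]$ of size $s$ maximizes $|\PP_S(n)|$ among all such sets if and only if $\kappa(S)$ or its reverse is
\[
\begin{array}{ll}
((q+1)^r,\ q^{k-r})&\text{when } r\le1,\\[2pt]
(3^m,\ 2^{k-r},\ 3^{r-m})\text{ for some }1\le m\le r-1\quad&\text{when } r\ge2\text{ and }q=2,\\[2pt]
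(q+1,\ q^{k-r},\ (q+1)^{r-1})&\text{when } r\ge2\text{ and }q\ge3.
\end{array}
\]
\end{theorem}

The proof is completed at the end of Section \ref{sec:equi}. Thus (a) always holds, and every maximizer has the form predicted in (b). The converse in (b) holds if and only if $q=2$ or $r\le3$. It first fails at $n=18$, where
\[p_{\{4,7,11,15\}}(18)=937861848>933892960=p_{\{4,8,11,15\}}(18).\]

We deduce Theorem \ref{thm:main} from two rules that apply to every peak set. Attach a continued fraction $\nu$ to each gap sequence by setting $\nu(\emptyset)=\infty$ and
\begin{equation}\label{eq:nu}
\nu(2\alpha)=3-\frac1{\nu(\alpha)},\qquad \nu(3\alpha)=3,\qquad \nu(a\alpha)=a+\frac1{\nu(\alpha)}\quad(a\ge4).
\end{equation}
We use the conventions $1/\infty=0$ and $\sgn(\infty-\infty)=0$.

\begin{theorem}\label{thm:compare}
Let $\alpha,\beta,\gamma$ be gap sequences.
\begin{enumerate}[\rm(i)]
\item \textup{(Reversal.)} If $\beta$ is nonempty, then
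\[\sgn\bigl(P(\alpha^*\beta\gamma)-P(\alpha^*\beta^*\gamma)\bigr)=\sgn\bigl(\nu(\alpha)-\nu(\gamma)\bigr)\,\sgn\bigl(\nu(\beta)-\nu(\beta^*)\bigr).\]
\item \textup{(Balancing.)} Let $a>c\ge2$. Put $\beta'=\beta^*$ if $a=c+1$, and $\beta'=\beta$ otherwise. Then
\[P(\alpha^*,a+1,\beta,c,\gamma)<P(\alpha^*,a,\beta',c+1,\gamma).\]
\end{enumerate}
\end{theorem}

In Section \ref{sec:equi} these rules also yield monotonicity in dominance order, all optimal orderings of an arbitrary multiset of gaps, and the least frequent peak sets of each size.

The closest earlier result for descent sets is due to Ehrenborg and Mahajan \cite{EM98}. They compared lists of run lengths and proved Gessel's conjecture on the most frequent descent set with a given number of runs. Their setting fixes the valleys as well as the peaks, whereas $\PP_S(n)$ is a union of many descent classes. Our use of independent uniform variables follows Ehrenborg, Levin, and Readdy \cite{ELR02}, and the order on functions in Section \ref{sec:compare} is the likelihood ratio order from the theory of total positivity \cite{Karlin}. Theorem \ref{thm:compare}(i) has the same form as the reversal rule for continuants, which Motzkin and Straus \cite{MS56} and Ramharter \cite{Ram83} used to find extremal orderings. Our derivation of optimal orderings from it is modeled on their work.

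Billey, Burdzy, and Sagan also raised a probabilistic question: when a long permutation has few peaks, do they resemble independent uniform points, or do they repel? Some estimates for a bounded number of peaks appear in \cite{BBPS15}. The next theorem applies to any number of peaks. Here $\Bin(M,\theta)$ is a binomial random variable and $\le_{\rm st}$ is stochastic domination.

\begin{theorem}\label{thm:repel}
Let $s\ge1$, $k=s+1$, and $N=n-2s-1\ge0$. Choose $\pi$ uniformly among the permutations in $\Sn_n$ with exactly $s$ peaks, and let $(\kappa_1,\ldots,\kappa_k)$ be its gaps. For $I\subset[k]$ of size $m$ with $1\le m\le s$, put $X=\sum_{j\in I}\kappa_j$ and $\theta=m/k$. Then
\[\Bin(N+3m,\theta)-m\ \le_{\rm st}\ X\ \le_{\rm st}\ \Bin(N+3(k-m),\theta)+2m.\]
If $n\to\infty$ and $s,I$ vary so that $m(k-m)=o(n)$, then $\bigl(X-\theta(n+1)\bigr)/\sqrt{n\theta(1-\theta)}$ converges in distribution to a standard normal variable.
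\end{theorem}

In particular, whenever $s=o(n)$ each gap fluctuates on the scale $\sqrt{n/s}$. For independent uniform points the scale would be $n/s$. Taking $I=[m]$ gives a central limit theorem for the position of the $m$th peak whenever $s=o(\sqrt n)$.

\section{Peak set comparison results}\label{sec:compare}
The following operators will be used to express the numbers $P(\kappa)$.

\begin{definition}
For an integer $a\ge2$ and $x,y\in[0,1]$, let
\begin{equation}\label{eq:K}
K_a(x,y)=\int_0^{\min(x,y)}\frac{(x+y-2v)^{a-2}}{(a-2)!}\,dv=\frac{(x+y)^{a-1}-|x-y|^{a-1}}{2\,(a-1)!}.
\end{equation}
Let $\CC$ consist of the unit point mass $\delta$ at $1$ together with all continuous nondecreasing functions on $[0,1]$ that are positive on $(0,1]$. The constant function $\one$ lies in $\CC$. For a continuous function $u$, write $\ip fu=\int_0^1fu$ if $f\in\CC$ is a function, and $\ip\delta u=u(1)$. Define $(K_af)(x)=\ip f{K_a(x,\cdot)}$.

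For a gap sequence $\beta=(b_1,\ldots,b_\ell)$, put $K_\beta=K_{b_1}\cdots K_{b_\ell}$ and $f_\beta=K_\beta\delta$. Here $K_\emptyset$ is the identity, so $f_\emptyset=\delta$. When $\beta\ne\emptyset$, we write $K_\beta(x,y)$ for the kernel of $K_\beta$.
\end{definition}

The kernel $K_a$ is symmetric, continuous, nondecreasing in each variable, and positive on $(0,1]^2$. Hence $K_a$ sends every element of $\CC$ to a function in $\CC$. Also $K_{\beta^*}(x,y)=K_\beta(y,x)$, and $K_\beta(\cdot,y)\in\CC$ for $y>0$.

\begin{example}
We have $K_2(x,y)=\min(x,y)$ and $K_3(x,y)=xy$. Thus $K_2\delta$ and every $K_3f$ are multiples of $x$, which matches the equalities $\nu(2)=\nu(3\alpha)=3$.
\end{example}

For a gap sequence $\kappa$ with sum $n+1$, set $W(\kappa)=P(\kappa)/n!$.

\begin{lemma}\label{lem:integral}
If $\beta\neq\emptyset$, then $W(\alpha^*\beta\gamma)=\ip{f_\alpha}{K_\beta f_\gamma}$.
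\end{lemma}

\begin{proof}
The number $W(\kappa(S))$ is the volume of the set of points of $[0,1]^n$ with peak set $S$. Fix the coordinates $x_1,\ldots,x_s$ at the peaks, and put $x_0=x_{s+1}=1$. A gap of size $a$ between values $x$ and $y$ holds $a-1$ coordinates. The only condition on them is that they decrease from below $x$ to a minimum $v$ and then increase to below $y$. With $i$ coordinates before the minimum and $j=a-2-i$ after it, the volume for fixed $v$ is $(x-v)^i(y-v)^j/(i!\,j!)$. Summing over $i$ and integrating over $v$ gives $K_a(x,y)$. Therefore
\[W(\kappa)=\int_{[0,1]^s}\prod_{j=1}^{s+1}K_{\kappa_j}(x_{j-1},x_j)\,dx_1\cdots dx_s,\]
and the lemma follows from the symmetry of the kernels.
\end{proof}

\begin{definition}
Let $f,g\in\CC$. We write $f\preceq g$ if $g=\delta$, or if both are functions and $g/f$ is nondecreasing on $(0,1]$. We write $f\prec g$ if $f$ is a function and either $g=\delta$ or $g/f$ is strictly increasing on $(0,1]$.
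\end{definition}

Both relations are transitive, and a chain containing one strict step is strict. Every $f\in\CC$ satisfies $\one\preceq f\preceq\delta$. The next lemma is a form of Chebyshev's integral inequality.

\begin{lemma}\label{lem:cheb}
If $f\preceq g$ in $\CC$ and $u\preceq v$ are functions in $\CC$, then
\[\frac{\ip fv}{\ip fu}\le\frac{\ip gv}{\ip gu}.\]
The inequality is strict if $f\prec g$ and $v/u$ is not constant.
\end{lemma}

\begin{proof}
The left side is a weighted average of $v/u$, whose maximum is attained at $1$. This settles the case $g=\delta$. Otherwise both claims follow from
\[\ip fu\ip gv-\ip fv\ip gu=\iint_{x<y}\bigl(f(x)g(y)-f(y)g(x)\bigr)\bigl(u(x)v(y)-u(y)v(x)\bigr)\,dx\,dy.\qedhere\]
\end{proof}

Put $\varphi_a=K_a\delta$ and $e_a(x)=x^a/a!$. For $a\ge2$, direct integration of Equation \eqref{eq:K} gives
\begin{equation}\label{eq:phi}
\varphi_{a+1}(x)=\frac1{a!}\sum_{j\text{ odd}}\binom aj x^j,\qquad K_a\one=\varphi_{a+1}-e_a,
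\end{equation}
and hence
\begin{equation}\label{eq:values}
\varphi_{a+1}(1)=\frac{2^{a-1}}{a!},\qquad \ip\one{\varphi_{a+1}}=\frac{2^a-1}{(a+1)!},\qquad \ip\one{K_a\one}=\frac{2^a-2}{(a+1)!}.
\end{equation}
The quotient $\varphi_{a+1}/e_a=\sum_{j\text{ odd}}\binom ajx^{j-a}$ is strictly decreasing, so
\begin{equation}\label{eq:chain}
K_a\one\prec\varphi_{a+1}\prec e_a.
\end{equation}

Part (ii) of the following lemma is the key to both comparison rules. It says that the order of $K_af$ and $K_cg$ is decided by $a$ and $c$, whatever $f$ and $g$ may be.

\begin{lemma}\label{lem:order}
Let $f,g\in\CC$.
\begin{enumerate}[\rm(i)]
\item The functions $K_3f$ and $K_3g$ are proportional. If $f\preceq g$, then $K_2f\preceq K_2g$, and $K_ag\preceq K_af$ for $a\ge4$. These two relations are strict if $f\prec g$.
\item If $2\le a<c$, then $K_af\preceq K_cg$. The relation is strict unless $(a,c)=(2,3)$ and $f=\delta$.
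\end{enumerate}
\end{lemma}

\begin{proof}
(i) The claim about $K_3$ is clear. Fix $0<x<x'\le1$. The quotient $\min(x',y)/\min(x,y)$ is nondecreasing and not constant in $y$. Lemma \ref{lem:cheb} with $u=K_2(x,\cdot)$ and $v=K_2(x',\cdot)$ then gives the claim about $K_2$.

For $a\ge4$, write
\[K_a(x,y)=\frac{2^{a-2}}{(a-1)!}\,(xy)^{(a-1)/2}\,H(\log x-\log y),\qquad H(t)=\cosh^{a-1}(t/2)-|\sinh(t/2)|^{a-1}.\]
For $t\ge0$ we have $H(t)=2^{2-a}\sum_{j\text{ odd}}\binom{a-1}{j}e^{((a-1)/2-j)t}$. This is a positive combination of at least two distinct exponentials, so $\log H$ is strictly convex on $[0,\infty)$. Since $H$ is even and continuously differentiable, $\log H$ is strictly convex on $\mathbb R$. It follows that $K_a(x,y)/K_a(x',y)$ is strictly increasing in $y$. Now apply Lemma \ref{lem:cheb} with $u=K_a(x',\cdot)$ and $v=K_a(x,\cdot)$.

(ii) By transitivity it suffices to treat $c=a+1$. If $a\ge3$, then (i) and Equation \eqref{eq:chain} give
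\[K_af\preceq K_a\one\prec K_{a+1}\delta\preceq K_{a+1}g.\]
If $a=2$, then $K_2f\preceq K_2\delta$, strictly when $f\ne\delta$, and $K_2\delta$ is proportional to $K_3g$.
\end{proof}

The continued fraction $\nu$ obeys the same rules. Put $\epsilon(2)=1$, $\epsilon(3)=0$, and $\epsilon(a)=-1$ for $a\ge4$. Equation \eqref{eq:nu} shows by induction that $\nu>2$, and therefore
\begin{gather}
\sgn\bigl(\nu(a\alpha)-\nu(a\gamma)\bigr)=\epsilon(a)\sgn\bigl(\nu(\alpha)-\nu(\gamma)\bigr),\label{eq:same}\\
\nu(a\alpha)\le\nu(c\gamma)\text{ for }a<c,\text{ with equality exactly when }(a,c)=(2,3)\text{ and }\alpha=\emptyset.\label{eq:diff}
\end{gather}

\begin{corollary}\label{cor:nu}
If $\nu(\alpha)<\nu(\gamma)$, then $f_\alpha\prec f_\gamma$. If $\nu(\alpha)=\nu(\gamma)$, then $f_\alpha$ and $f_\gamma$ are proportional.
\end{corollary}

\begin{proof}
The claim is immediate if either sequence is empty. If their first entries differ, compare Lemma \ref{lem:order}(ii) with Equation \eqref{eq:diff}. If their first entries agree, delete them, and use induction with Lemma \ref{lem:order}(i) and Equation \eqref{eq:same}.
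\end{proof}

\begin{corollary}\label{cor:ratio}
If $\kappa'$ is obtained from a gap sequence $\kappa$ by replacing one entry $a$ with $a+1$, then
\[\frac2{a+2}<\frac{W(\kappa')}{W(\kappa)}\le\frac2a.\]
\end{corollary}

\begin{proof}
By Lemma \ref{lem:integral}, the quotient has the form $R(f,g)=\ip f{K_{a+1}g}/\ip f{K_ag}$ with $f,g\in\CC$. Since $K_ag\preceq K_{a+1}g$, Lemma \ref{lem:cheb} gives $R(\one,g)\le R(f,g)\le R(\delta,g)$. As $R$ is symmetric, we obtain $R(\one,\one)\le R(f,g)\le R(\delta,\delta)$. Finally, $R(\delta,\delta)=2/a$ by Equation \eqref{eq:K}, and Equation \eqref{eq:values} gives
\[R(\one,\one)=\frac{2^{a+1}-2}{(a+2)(2^a-2)}>\frac2{a+2}.\qedhere\]
\end{proof}

We can now establish the two comparison rules. Each compares sequences with the same sum, so we may work with $W$ in place of $P$.

\begin{proof}[Proof of Theorem \ref{thm:compare}]
(i) Both sides vanish if $\beta=\beta^*$. Otherwise write $\beta=\sigma\mu\sigma^*$, where $\mu$ begins with $b$ and ends with $c\ne b$. Exchanging $\beta$ and $\beta^*$ negates both sides, so assume $b>c$. Let $\eta$ be the product of the values of $\epsilon$ on the entries of $\sigma$, and put $\alpha'=\sigma^*\alpha$ and $\gamma'=\sigma^*\gamma$. Since $\mu$ has at least two entries, Equation \eqref{eq:diff} gives $\nu(\mu\sigma^*)>\nu(\mu^*\sigma^*)$. By Equation \eqref{eq:same},
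\[\sgn\bigl(\nu(\beta)-\nu(\beta^*)\bigr)=\eta,\qquad \sgn\bigl(\nu(\alpha')-\nu(\gamma')\bigr)=\eta\,\sgn\bigl(\nu(\alpha)-\nu(\gamma)\bigr).\]
We must therefore show that
\[D=W(\alpha^*\beta\gamma)-W(\alpha^*\beta^*\gamma)=\ip{f_{\alpha'}}{K_\mu f_{\gamma'}}-\ip{f_{\gamma'}}{K_\mu f_{\alpha'}}\]
has the sign of $\nu(\alpha')-\nu(\gamma')$.

Fix $y\in(0,1)$. As functions of $x$, we have $K_\mu(x,y)=(K_bh)(x)$ and $K_\mu(y,x)=(K_ch')(x)$ for certain functions $h,h'\in\CC$. By Lemma \ref{lem:order}(ii), the quotient $K_\mu(x,y)/K_\mu(y,x)$ is strictly increasing in $x$. It equals $1$ at $x=y$, so
\[E(x,y):=K_\mu(x,y)-K_\mu(y,x)>0\qquad(0<y<x\le1).\]
If $\nu(\alpha')=\nu(\gamma')$, then $D=0$ by Corollary \ref{cor:nu}. Since $D$ is antisymmetric in $\alpha'$ and $\gamma'$, it remains to treat $\nu(\alpha')>\nu(\gamma')$, in which case $f_{\gamma'}\prec f_{\alpha'}$. If $f_{\alpha'}=\delta$, then $D=\int_0^1E(1,y)f_{\gamma'}(y)\,dy>0$. Otherwise
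\[D=\iint_{y<x}E(x,y)\bigl(f_{\alpha'}(x)f_{\gamma'}(y)-f_{\alpha'}(y)f_{\gamma'}(x)\bigr)\,dx\,dy>0.\]

(ii) Suppose first that $a\ge c+2$, and let $\kappa=(\alpha^*,a,\beta,c,\gamma)$. By Corollary \ref{cor:ratio},
\[W(\alpha^*,a+1,\beta,c,\gamma)\le\frac2aW(\kappa)\le\frac2{c+2}W(\kappa)<W(\alpha^*,a,\beta,c+1,\gamma).\]
Now let $a=c+1$. Write $A=K_\beta$ and $A^*=K_{\beta^*}$, and for $f,g\in\CC$ put
\[U(f,g)=\ip f{K_{c+1}A^*K_{c+1}g},\qquad V(f,g)=\ip f{K_{c+2}AK_cg}.\]
Our goal is $U(f_\alpha,f_\gamma)>V(f_\alpha,f_\gamma)$. Lemma \ref{lem:order}(ii) gives $K_{c+1}A^*K_{c+1}g\preceq K_{c+2}AK_cg$. By Lemma \ref{lem:cheb}, the quotient $U/V$ does not increase when $f$ is replaced by $\delta$. Next,
\[U(\delta,g)=\ip g{K_{c+1}A\varphi_{c+1}},\qquad V(\delta,g)=\ip g{K_cA^*\varphi_{c+2}},\]
and the same two lemmas show that the quotient does not increase when $g$ is replaced by $\one$. So it suffices to prove $U(\delta,\one)>V(\delta,\one)$.

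Put $Z=\ip{A\varphi_{c+1}}{\varphi_{c+2}}=\ip{A^*\varphi_{c+2}}{\varphi_{c+1}}>0$. By Equation \eqref{eq:phi},
\[U(\delta,\one)=Z-\ip{A\varphi_{c+1}}{e_{c+1}},\qquad V(\delta,\one)=Z-\ip{A^*\varphi_{c+2}}{e_c}.\]
We have $A\varphi_{c+1}\preceq\delta$ and $\one\preceq A^*\varphi_{c+2}$. Lemma \ref{lem:cheb} together with Equations \eqref{eq:values} and \eqref{eq:chain} now yields
\[\frac{\ip{A\varphi_{c+1}}{e_{c+1}}}{Z}\le\frac{e_{c+1}(1)}{\varphi_{c+2}(1)}=\frac1{2^c}<\frac1{2^c-1}=\frac{\ip\one{e_c}}{\ip\one{\varphi_{c+1}}}\le\frac{\ip{A^*\varphi_{c+2}}{e_c}}{Z}.\]
Hence $U(\delta,\one)>V(\delta,\one)$.
\end{proof}

\section{Peak set equidistribution result}\label{sec:equi}
For a partition $\lambda$ with all parts at least $2$, let $P_{\max}(\lambda)$ and $P_{\min}(\lambda)$ be the largest and smallest values of $P$ over all orderings of the parts of $\lambda$. Recall that $\lambda$ \emph{dominates} a partition $\mu$ of the same integer if $\lambda_1+\cdots+\lambda_j\ge\mu_1+\cdots+\mu_j$ for all $j$.

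\begin{theorem}\label{thm:dominance}
Let $\lambda\ne\mu$ be partitions of $n+1$ into $k$ parts, all at least $2$. If $\lambda$ dominates $\mu$, then $P_{\max}(\lambda)<P_{\max}(\mu)$ and $P_{\min}(\lambda)<P_{\min}(\mu)$.
\end{theorem}

\begin{proof}
By Muirhead's lemma \cite[Chapter 5]{MOA}, one can pass from $\lambda$ to $\mu$ by repeatedly replacing two parts $a+1$ and $c$, where $a>c$, with $a$ and $c+1$. We may assume that one step suffices. Take an ordering of $\lambda$ attaining $P_{\max}(\lambda)$, reversed if necessary so that the chosen part $a+1$ precedes the chosen part $c$. Theorem \ref{thm:compare}(ii) produces an ordering of $\mu$ with a larger count. In the same way, an ordering of $\mu$ attaining $P_{\min}(\mu)$ can be written as $(\alpha^*,a,\beta',c+1,\gamma)$, and Theorem \ref{thm:compare}(ii) produces an ordering of $\lambda$ with a smaller count.
\end{proof}

The best orderings of a given partition are built from the two ends inward.

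\begin{theorem}\label{thm:greedy}
The orderings of $\lambda$ that attain $P_{\max}(\lambda)$ are exactly the possible outputs of the following procedure. Start with $\alpha=\gamma=\emptyset$. Take the parts of $\lambda$ in weakly decreasing order, and attach each one to the front of whichever of $\alpha,\gamma$ has the larger value of $\nu$, choosing freely in case of a tie. Output $\alpha^*\gamma$.
\end{theorem}

\begin{proof}
Let $\alpha^*\beta\gamma$ be an optimal ordering in which $\beta\ne\emptyset$ and every entry of $\alpha$ and $\gamma$ is at least the largest entry $c$ of $\beta$. Suppose that $\nu(\alpha)\ge\nu(\gamma)$. We claim that either $\beta$ begins with $c$, or else $\nu(\alpha)=\nu(\gamma)$ and $\beta$ ends with $c$.

Assume that $\beta$ does not begin with $c$, and write $\beta=\sigma\tau$, where $\sigma$ ends at the last occurrence of $c$. Then $\nu(\sigma)<\nu(\sigma^*)$ by Equation \eqref{eq:diff}. Reversing $\sigma$ cannot increase $P$, so Theorem \ref{thm:compare}(i) gives
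\[\nu(\gamma)\le\nu(\alpha)\le\nu(\tau\gamma).\]
Suppose $\tau\neq\emptyset$. Then $\nu(\alpha)$ is finite, and the first entry of $\tau$ is smaller than the first entry of $\alpha$. Equation \eqref{eq:diff} forces $\tau\gamma=(2)$. But then $\nu(\gamma)=\infty>\nu(\alpha)$, a contradiction. So $\tau=\emptyset$ and $\nu(\alpha)=\nu(\gamma)$, which proves the claim.

The mirror image of the claim holds when $\nu(\alpha)\le\nu(\gamma)$. Applying the two claims repeatedly, starting from $\alpha=\gamma=\emptyset$, shows that every optimal ordering is an output of the procedure.

Conversely, suppose that a state $(\alpha,\gamma)$ of the procedure extends to an optimal ordering $\alpha^*\beta\gamma$, as the initial state does. If $\nu(\alpha)\ne\nu(\gamma)$, the claims show that the next state also extends to it. If $\nu(\alpha)=\nu(\gamma)$, then $\alpha^*\beta^*\gamma$ is optimal too, by Theorem \ref{thm:compare}(i). As $c$ is at one end of $\beta$, both possible next states extend to optimal orderings. By induction every output is optimal.
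\end{proof}

These results identify the rarest peak sets as well as the most frequent ones.

\begin{corollary}
Let $s\ge1$ and $L=n+1-2s\ge2$. An admissible set $S$ of size $s$ minimizes $|\PP_S(n)|$ among all such sets if and only if $\kappa(S)$ or its reverse is $(2^{\lfloor s/2\rfloor},L,2^{\lceil s/2\rceil})$.
\end{corollary}

\begin{proof}
The partition $(L,2^s)$ dominates all partitions of $n+1$ into $s+1$ parts that are at least $2$. By Theorem \ref{thm:dominance}, every minimizer is an ordering of it. There is only one ordering if $L=2$, so let $L\ge3$. Apply Theorem \ref{thm:compare}(i) with $\alpha=(2^i)$, $\beta=(L,2)$, and $\gamma=(2^{s-i-1})$. We have $\nu(\beta)>\nu(\beta^*)$, and $\nu(2^j)$ is strictly decreasing in $j$ by Equation \eqref{eq:same}. Hence $P(2^i,L,2^{s-i})-P(2^{i+1},L,2^{s-i-1})$ has the sign of $s-2i-1$.
\end{proof}

The main theorem now follows.

\begin{proof}[Proof of Theorem \ref{thm:main}]
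The hypothesis $n\ge2s+1$ means that $q\ge2$. Every partition of $n+1$ into $k$ parts dominates $\lambda=((q+1)^r,q^{k-r})$. By Theorem \ref{thm:dominance}, the maximizers are the optimal orderings of $\lambda$, so we run the procedure of Theorem \ref{thm:greedy}. It places the copies of $q+1$ first, and the copies of $q$ then fill the middle. This settles the case $r\le1$.

Let $r\ge2$. The first two copies of $q+1$ go to opposite sides because $\nu(\emptyset)=\infty$. If $q=2$, both sides now have value $3$ for as long as copies of $3$ are being placed, so the remaining copies may be divided between the sides in any way. If $q\ge3$, a third copy of $q+1$ may go to either side. From then on that side has value greater than $q+1$ by Equation \eqref{eq:nu}, while the other has value exactly $q+1$. All further copies of $q+1$ therefore go to the same side as the third.
\end{proof}

\section{Peak repulsion result}
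The distributional statement requires only Corollary \ref{cor:ratio}.

\begin{proof}[Proof of Theorem \ref{thm:repel}]
The random gap sequence has $k$ entries and sum $n+1$, and it takes the value $\kappa$ with probability proportional to $W(\kappa)$. For any gap sequence $\kappa$ with $k$ entries, put $Y(\kappa)=\sum_{j\in I}(\kappa_j-2)$. If $\kappa_j\ge3$, let $\kappa^{(j)}$ be the result of lowering $\kappa_j$ by one, and put $w_j(\kappa)=2W(\kappa^{(j)})/W(\kappa)$. If $\kappa_j=2$, put $w_j(\kappa)=0$. Corollary \ref{cor:ratio} implies
\begin{equation}\label{eq:w}
\kappa_j-2\le w_j(\kappa)\le(\kappa_j-2)+3.
\end{equation}

For $0\le t\le N$, let $u_t>0$ be the total of $W(\kappa)$ over the gap sequences with $k$ entries, sum $n+1$, and $Y=t$. For $0\le t<N$, let $z_t$ be the total of $2W$ over the gap sequences with $k$ entries, sum $n$, and $Y=t$. Raising the $j$th entry of the latter sequences gives
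\[z_t=\sum_{Y(\kappa)=t+1}w_j(\kappa)W(\kappa)\quad(j\in I),\qquad z_t=\sum_{Y(\kappa)=t}w_j(\kappa)W(\kappa)\quad(j\notin I),\]
where $\kappa$ has sum $n+1$. Add these identities over $j\in I$ and over $j\notin I$, respectively. Since $\sum_j(\kappa_j-2)=N$, Equation \eqref{eq:w} gives
\begin{gather*}
(t+1)u_{t+1}\le mz_t\le(t+1+3m)u_{t+1},\\
(N-t)u_t\le(k-m)z_t\le\bigl(N-t+3(k-m)\bigr)u_t.
\end{gather*}
Consequently
\[\frac\theta{1-\theta}\cdot\frac{N-t}{t+1+3m}\le\frac{u_{t+1}}{u_t}\le\frac\theta{1-\theta}\cdot\frac{N+3(k-m)-t}{t+1}.\]
The left side is the ratio of the probabilities of $t+1$ and $t$ for $\Bin(N+3m,\theta)-3m$, whose largest value is $N$. The right side is the same ratio for $\Bin(N+3(k-m),\theta)$, whose smallest value is $0$. Thus $Y$ lies between these two variables in the likelihood ratio order, and hence in the stochastic order. Since $X=Y+2m$, this proves the stated bounds.

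The two bounds on $X$ have means $\theta(n+1)\mp3m(1-\theta)$. Suppose that $m(k-m)=o(n)$. Then $s\le m(k-m)$ is also $o(n)$, so both variances are asymptotic to $n\theta(1-\theta)\ge ns/k^2$, which tends to infinity. Moreover
\[\frac{m(1-\theta)}{\sqrt{n\theta(1-\theta)}}=\sqrt{\frac{m(k-m)}n}\longrightarrow0.\]
By the central limit theorem for binomial variables, both bounds tend to the standard normal law under the stated normalization, and therefore so does $X$.
\end{proof}

\end{document}
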